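\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{indentfirst}
\usepackage{titlesec}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\titleformat{\section}{\large\bfseries}{\thesection.}{0.5em}{}
\titleformat{\subsection}{\normalsize\bfseries}{\thesubsection.}{0.5em}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rv}{\mathrm{v}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nc}{\mathsf{ncRCD}}
\newcommand{\dd}{\,\mathrm{d}}
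\DeclareMathOperator{\diam}{diam}

\title{\large\bfseries VOLUME ESTIMATES ON SINGULAR SETS OF ONE-PHASE\\ FREE BOUNDARIES BY DIMENSION REDUCTION\\ AND COMPACTNESS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellati and Wang recently proved that, for limit solutions of the one-phase problem on noncollapsed Ricci limit spaces, the $r$-neighborhood of the $k$-th quantitative singular stratum has volume at most $Cr^{n-k-\eta}$. No monotonicity formula is known on such spaces, and their proof builds a substitute from the heat kernel.

We give a short proof that needs no substitute. Federer's dimension reduction, with Weiss's formula used only at the vertex of an exact cone, shows that the strata of all blow-up limits are $\cH^{k+\eta}$-null. By compactness, the quantitative stratum then has an efficient covering at every location and every small scale, and the estimate follows by iteration. Smooth approximations play no role, so the theorem holds for all minimizers on noncollapsed $\mathsf{RCD}$ spaces.
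\end{abstract}

\tableofcontents
\setlength{\parskip}{0.5em}

\section{Introduction}

Let $(X,d,\cH^n)$ be a noncollapsed $\mathsf{RCD}(K,n)$ space, or $\nc(K,n)$ space for short, with $n\ge2$. Given an open set $\Omega\subset X$ and a continuous coefficient $Q:\Omega\to(0,\infty)$, consider the Alt--Caffarelli functional
\[
E_Q(u;B):=\int_B |\nabla u|^2+Q^2 1_{u>0}\dd\cH^n .
\]
We call a locally Lipschitz function $u:\Omega\to[0,\infty)$ a \emph{minimizer in $\Omega$} if $E_Q(u;B)\le E_Q(h;B)$ for every ball $B\Subset\Omega$ and every $h$ with $h-u\in W^{1,2}_0(B)$. We are interested in the size of the singular part of the free boundary $\partial\{u>0\}\cap\Omega$.

In $\R^n$, the regularity theory goes back to Alt and Caffarelli \cite{AC81}. Weiss \cite{Wei99} found a monotonicity formula which makes blow-ups homogeneous, and deduced a Hausdorff dimension bound for the singular set. Edelen and Engelstein \cite{EE19} obtained Minkowski estimates and rectifiability for the quantitative strata, a notion due to Cheeger and Naber \cite{CN13}.

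Chan, Zhang and Zhu \cite{CZZ22} developed the theory on $\nc$ spaces. There the Weiss formula is known only on cones, and only about the vertex. This suffices for Hausdorff dimension bounds \cite{CZZ22,Wan26}. The method of \cite{CN13}, however, counts the scales at which a monotone quantity drops, and so it needs such a quantity on the original space.

Bellati and Wang \cite{BW26} overcame this difficulty with a truncated parabolic Weiss quantity, which they control through heat kernel and entropy estimates. They combine it with almost rigidity, quantitative cone splitting, and a version of the Cheeger--Naber decomposition that tolerates $C\sqrt j$ bad scales out of $j$. Their quantity is derived by domain variations on smooth manifolds. For this reason their volume estimate is restricted to Ricci limit spaces, and to limits of minimizers on the approximating manifolds.

In this article we prove the same estimate without any of these tools and without the two restrictions. The background results that we quote are stated in Section~\ref{sec:prelim}, and all of them are also used in \cite{BW26}.

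\subsection{Quantitative Singular Strata}

The next two definitions are those of \cite{BW26}. We write $C(Z)$ for the metric cone over $Z$, which may reduce to its vertex $z_*$. An $a$-pGH approximation is a map between pointed metric spaces that preserves distances and base points up to an error $a$ and has $a$-dense image.

\begin{definition}\label{def:sym}
Suppose $u(y)=0$. A ball $B_t(y)\subset\Omega$ is \emph{$(k,\eps)$-symmetric} if one can find an $\nc(0,n)$ cone $\R^k\times C(Z)$, a Borel $\eps t$-pGH approximation $F:B_t(0,z_*)\to B_t(y)$, and a $1$-homogeneous, $\R^k$-invariant function $\tilde u$ on the cone such that
\[
t^{-n-2}\int_{B_t(0,z_*)}|u\circ F-\tilde u|^2\dd\cH^n<\eps .
\]
\end{definition}

\begin{definition}
For $k\in\{0,\dots,n\}$ and $r\in(0,1)$, the stratum $\cS^k_{\eps,r}(u)$ consists of the points $y\in\partial\{u>0\}\cap\Omega$ for which no ball $B_t(y)$ with $r\le t\le\min\{1,d(y,\partial\Omega)/2\}$ is $(k+1,\eps)$-symmetric. We set $\cS^k_\eps(u):=\bigcap_{r}\cS^k_{\eps,r}(u)$.
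\end{definition}

To avoid following free boundaries to the limit, we work with the whole zero set. Let
\[
\Sigma^k_{\eps,r}(u):=\left\{y\;\middle|\;
\begin{aligned}&B_2(y)\subset\Omega,\quad u(y)=0,\quad\text{and}\\
&\text{no $B_t(y)$ with $r\le t\le 1$ is $(k+1,\eps)$-symmetric}\end{aligned}\right\},
\]
and $\Sigma^k_\eps(u):=\bigcap_r\Sigma^k_{\eps,r}(u)$. If $B_4(x)\subset\Omega$, then
\begin{equation}\label{eq:incl}
\cS^k_{\eps,r}(u)\cap B_2(x)\subset\Sigma^k_{\eps,r}(u).
\end{equation}
The rescaling $(d,u)\mapsto(d/\rho,u/\rho)$ preserves minimality, Lipschitz constants, and symmetry of balls. Hence
\begin{equation}\label{eq:scale}
\Sigma^k_{\eps,r}(u)\subset\Sigma^k_{\eps,r/\rho}(u/\rho)\qquad\text{for }0<r<\rho\le1,
\end{equation}
where the right side is computed in the metric $d/\rho$.

\subsection{From Hausdorff Measure to Volume}

By an \emph{entire minimizer} we mean a Lipschitz minimizer, with constant coefficient, in the whole of an $\nc(0,n)$ space. Limits of rescaled minimizers are of this kind, even when the center and the minimizer vary along the sequence. The first half of the proof is a qualitative statement about these limits.

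\begin{theorem}\label{thm:null}
If $u$ is an entire minimizer, then $\cH^s(\Sigma^k_\eps(u))=0$ for all $s>k$ and $\eps>0$.
\end{theorem}

We prove this by Federer's dimension reduction \cite{Fed70}, applied first to the space and then to the function. The idea of running the reduction with a monotonicity formula that holds only on cones is due to Fiorani, Mondino and Semola \cite[Theorem 4.5]{FMS25} for perimeter minimizers. Wang \cite[Appendix A]{Wan26} adapted it to the one-phase problem. Theorem~\ref{thm:null} is a variant of their results, and we prove it in full.

The second half makes Theorem~\ref{thm:null} uniform. A compact $\cH^s$-null set has a \emph{finite} open cover with $\sum\diam^s<\frac12$, and this cover also works for all nearby sets. By compactness, every small piece of a quantitative stratum has such a cover, relative to its own size. Iterating down to scale $r$ gives $Cr^{-s}$ pieces.

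This device is also known. It is the principle that Assouad dimension is detected by the Hausdorff dimension of weak tangents; see Furstenberg \cite{Fur08} and K\"aenm\"aki, Ojala and Rossi \cite[Proposition 5.7]{KOR18}. Skorobogatova \cite[Section 3]{Sko21} used a version of it for singular sets of area-minimizing currents. Our contribution is to observe that the two ideas together give the theorem of \cite{BW26}.

\subsection{Main Results}

We write $T_r(\cdot)$ for the open $r$-neighborhood and $\dim_{\mathcal M}$ for the upper Minkowski dimension.

\begin{theorem}\label{thm:main}
Let $X$ be an $\nc(-(n-1),n)$ space and $u$ a minimizer of $E_Q$ in $\Omega\subset X$. Suppose that $B_4(x)\Subset\Omega$, that $\cH^n(B_4(x))\ge\rv>0$, and that on $B_4(x)$
\begin{equation}\label{eq:bounds}
u\text{ is $L$-Lipschitz},\qquad \Lambda^{-1}\le Q\le\Lambda,\qquad [Q]_{C^{0,\alpha}}\le\Lambda .
\end{equation}
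For all $\eta,\eps\in(0,1)$ there is $C=C(n,\rv,L,\Lambda,\alpha,\eta,\eps)$ such that, for all $k\in\{0,\dots,n\}$ and $r\in(0,1)$,
\begin{gather}
\cH^n\bigl(T_r(\cS^k_\eps)\cap B_1(x)\bigr)\le\cH^n\bigl(T_r(\cS^k_{\eps,r})\cap B_1(x)\bigr)\le Cr^{n-k-\eta},\label{eq:vol}\\
\cH^{n-1}\bigl(\partial\{u>0\}\cap T_r(\cS^k_{\eps,r})\cap B_1(x)\bigr)\le Cr^{n-k-1-\eta}.\label{eq:area}
\end{gather}
Moreover,
\begin{equation}\label{eq:dim}
\dim_{\mathcal M}\bigl(\cS^k_\eps\cap B_1(x)\bigr)\le k .
\end{equation}
\end{theorem}

Limit solutions on noncollapsed Ricci limit spaces satisfy these hypotheses (Section~\ref{sec:limit}). Thus Theorem~\ref{thm:main} contains the main theorem of Bellati and Wang \cite[Theorem 1.10]{BW26}, with the same dependence of the constant.\footnote{Dimension $n=1$ is trivial: a limit solution is then locally convex, so $B_4(x)$ contains at most two free boundary points.}

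\begin{remark}
As in \cite{BW26}, the constant comes from a compactness argument and is not explicit. We never count bad scales, so we do not recover their bound $C\sqrt j$, which is an intermediate result of independent interest.
\end{remark}

\subsection{Structure of Article}

Section~\ref{sec:prelim} lists the background results. Section~\ref{sec:stab} shows that the strata are stable under limits. Theorem~\ref{thm:null} is proved in Section~\ref{sec:reduction}, and Theorem~\ref{thm:main} in Section~\ref{sec:volume}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncollapsed Spaces and Cones}

An $\nc(K,n)$ space is proper and geodesic, and has Hausdorff dimension $n$. When $K=-(n-1)$, the Bishop and Bishop--Gromov inequalities (see \cite{DPG18}) give the following for $0<r\le\rho\le4$:
\begin{equation}\label{eq:BG}
\cH^n(B_\rho(y))\le C(n)\rho^n,\qquad \cH^n(B_r(y))\ge c(n)(r/\rho)^n\,\cH^n(B_\rho(y)).
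\end{equation}
Let $N_r(D)$ be the least number of sets of diameter at most $r$ needed to cover $D$. In the same range, Bishop--Gromov also gives
\begin{equation}\label{eq:doubling}
N_r(D)\le C(n)(\rho/r)^n\qquad\text{whenever }\diam D\le\rho .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2, Proposition 2.8]{DPG18}}]\label{thm:spaces}
A sequence of pointed $\nc(K,n)$ spaces, whose unit balls at the base points have volume bounded away from zero, subconverges in the pointed measured Gromov--Hausdorff (pmGH) sense to an $\nc(K,n)$ space. Every tangent cone of an $\nc(K,n)$ space is an $\nc(0,n)$ metric cone with vertex at the base point.
\end{theorem}

\begin{theorem}[{\cite{Ket15,DPG16}, \cite[Section 3.2]{GH18}}]\label{thm:cone}
An $\nc(0,n)$ cone can be written as $C(Y)$, where $Y$ is a compact length space of diameter at most $\pi$ carrying a finite measure $\mm$ of full support. In polar coordinates $(t,z)\in(0,\infty)\times Y$ one has, for locally Lipschitz $f$,
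\begin{equation}\label{eq:polar}
\cH^n=t^{n-1}\dd t\otimes\mm,\qquad |\nabla f|^2=(\partial_tf)^2+t^{-2}|\nabla_Yf(t,\cdot)|^2\quad\text{a.e.}
\end{equation}
\end{theorem}

The \emph{spine} of $\R^m\times C(Z)$ is $\R^m\times\{z_*\}$. The following fact is standard in dimension reduction \cite{CC97,DPG18}.

\begin{lemma}\label{lem:split}
At a point off the spine of an $\nc(0,n)$ cone $\R^m\times C(Z)$, every tangent cone has the form $\R^{m+1}\times C(Z')$.
\end{lemma}

\begin{proof}
Let the point have radial coordinate $t_0>0$ in $C(Z)$, and truncate $d_Z$ at $\pi$. The cone distance is given by
\[
d\bigl((t,z),(t',z')\bigr)^2=(t-t')^2+4tt'\sin^2\bigl(d_Z(z,z')/2\bigr).
\]
After division by $\rho$, the metric on a ball of fixed radius about the point is therefore $o(1)$-close, as $\rho\to0$, to that of $\R^{m+1}\times(Z,t_0d_Z/\rho)$. So every tangent cone is a product $\R^{m+1}\times T$. By Theorem~\ref{thm:spaces} it is also a cone with vertex at the base point $(0,p)$. Along a ray from the vertex, the Euclidean coordinate is linear in arclength. Hence $\{0\}\times T$ is invariant under dilations, and $T$ is a cone with vertex $p$.
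\end{proof}

\subsection{One-phase Problem and Compactness}

We always realize pmGH convergence by isometric embeddings in one proper metric space $\mathscr X$. Uniform convergence of functions refers to this realization. We need two results of Chan, Zhang and Zhu, who write $Q$ for our $Q^2$. The second is used only for \eqref{eq:area}.

\begin{theorem}[{\cite[Theorem 7.1]{CZZ22}}]\label{thm:cpt}
Let $(X_j,y_j)\to(X,y)$ be a pmGH-convergent sequence of $\nc(K,n)$ spaces. Let $Q_j$ be continuous on $\overline B_R(y_j)$, with $\Lambda^{-1}\le Q_j\le\Lambda$, and converge uniformly to a continuous $Q$. Suppose that $u_j$ minimizes $E_{Q_j}(\cdot\,;B_R(y_j))$ for its own boundary values, and that the $u_j$ are uniformly bounded and $L$-Lipschitz. Then a subsequence converges uniformly to an $L$-Lipschitz function that minimizes $E_Q(\cdot\,;B_{R'}(y))$ for every $R'<R$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{CZZ22}}]\label{thm:EL}
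If $u$ is a minimizer in $\Omega$ and $\psi$ is Lipschitz with compact support in a ball $B\Subset\Omega$, then
\[
\int_{\partial\{u>0\}}\psi\,Q\dd\cH^{n-1}=-\int\langle\nabla u,\nabla\psi\rangle\dd\cH^n .
\]
\end{theorem}

We write $(X_j,u_j,y_j)\to(X,u,y)$ if the pointed spaces converge, $u_j$ is defined on $B_{R_j}(y_j)$ with $R_j\to\infty$, and $u_j\to u$ uniformly on bounded sets.

\begin{corollary}\label{cor:blowup}
Let $u_j$ be minimizers in balls $B_2(y_j)$ of $\nc(-(n-1),n)$ spaces $X_j$. Suppose that they satisfy \eqref{eq:bounds} there with fixed constants, that $u_j(y_j)=0$, and that $\inf_j\cH^n(B_1(y_j))>0$. If $\rho_j\to0$, then a subsequence of $((X_j,d_j/\rho_j),u_j/\rho_j,y_j)$ converges to an entire minimizer.
\end{corollary}

\begin{proof}
The rescaled spaces are noncollapsing by \eqref{eq:BG}, and their curvature bounds tend to $0$. By Theorem~\ref{thm:spaces} they subconverge to an $\nc(0,n)$ space. On the rescaled ball of radius $R$ we have $|Q_j-Q_j(y_j)|\le\Lambda(R\rho_j)^\alpha$ and $0\le u_j/\rho_j\le LR$. In particular, the coefficients subconverge to a positive constant. Apply Theorem~\ref{thm:cpt} for each integer $R$ and take a diagonal subsequence.
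\end{proof}

When $X_j$, $u_j$ and $y_j$ do not depend on $j$, the limit is called a \emph{blow-up}. It is defined on a tangent cone.

\subsection{Limit Solutions}\label{sec:limit}

In \cite[Section 2.4]{BW26}, $X$ is a noncollapsed limit of $n$-manifolds with $\mathrm{Ric}\ge-(n-1)$. A limit solution $u$ and its coefficient $Q$ are uniform limits of minimizers and coefficients on these manifolds. The approximating sequence is required to be uniformly bounded and to obey uniform bounds of the type \eqref{eq:bounds} over each ball $B_R(x)\Subset\Omega$.

Such an $X$ is an $\nc(-(n-1),n)$ space by Theorem~\ref{thm:spaces}. Given a ball $B\Subset\Omega$, Theorem~\ref{thm:cpt} on a slightly larger ball shows that $u$ minimizes $E_Q(\cdot\,;B)$. The bounds $L$ and $\Lambda$ over $B_4(x)$ pass to the uniform limit. So Theorem~\ref{thm:main} applies to limit solutions.

\section{Stability of the Strata}\label{sec:stab}

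From now on we fix $k\in\{0,\dots,n\}$ and $s>k$, and drop the superscript $k$. Both halves of the proof rest on the following lemma.

\begin{lemma}[Stability of covers]\label{lem:cover}
Let $(X_j,u_j,y_j)\to(X,u,y)$, where $u$ is an entire minimizer with $\cH^s(\Sigma_{\eps/2}(u))=0$. Let $r_j\to0$ and $A_j\subset\Sigma_{\eps,r_j}(u_j)\cap\overline B_1(y_j)$. Then there are finitely many numbers $t_1,\dots,t_N>0$, independent of $j$, with
\[
t_1^s+\dots+t_N^s<\tfrac12,
\]
such that for all large $j$ the set $A_j$ is a union of $N$ sets of diameters at most $t_1,\dots,t_N$.
\end{lemma}

\begin{proof}
Let $A\subset X$ be the set of all subsequential limits of points $z_j\in A_j$. It is closed and bounded, hence compact. We claim that $A\subset\Sigma_{\eps/2}(u)$.

Suppose that $z_j\to z$ along a subsequence, so that $u(z)=0$. Assume that $B_t(z)$ is $(k+1,\eps/2)$-symmetric for some $t\in(0,1]$, with $F$ and $\tilde u$ as in Definition~\ref{def:sym}. Since the spaces are geodesic, $B_t(z_j)\to B_t(z)$ in the Hausdorff distance of $\mathscr X$. Choose Borel maps $G_j:B_t(z)\to B_t(z_j)$, with finitely many values, that move points by $o(1)$ in $\mathscr X$. They are $o(1)$-pGH approximations, and $u_j\circ G_j\to u$ uniformly. Thus $G_j\circ F$ is a Borel $(\eps t/2+o(1))$-pGH approximation, and
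\[
\lim_{j\to\infty}t^{-n-2}\int_{B_t(0,z_*)}|u_j\circ G_j\circ F-\tilde u|^2\dd\cH^n
=t^{-n-2}\int_{B_t(0,z_*)}|u\circ F-\tilde u|^2\dd\cH^n<\frac\eps2 .
\]
So $B_t(z_j)$ is $(k+1,\eps)$-symmetric for large $j$, with the same cone and the same $\tilde u$. As $r_j\le t$ for large $j$, this contradicts $z_j\in\Sigma_{\eps,r_j}(u_j)$. The claim follows.

Being compact and $\cH^s$-null, $A$ is covered by finitely many open sets $U_i\subset\mathscr X$ with $\diam U_i\le t_i$, where $t_i>0$ and $\sum t_i^s<\frac12$. These sets also cover $A_j$ for large $j$. Otherwise the uncovered points would accumulate at a point of $A\setminus\bigcup U_i$.
\end{proof}

Recall the Hausdorff content $\cH^s_\infty(D):=\inf\{\sum_i(\diam U_i)^s: D\subset\bigcup_iU_i\}$. It is countably subadditive, is finite on bounded sets, and has the same null sets as $\cH^s$. The next lemma is the usual density step in Federer's argument.

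\begin{lemma}\label{lem:density}
Let $u$ be an entire minimizer and let $A\subset\Sigma_\eps(u)$ satisfy $\cH^s(A)>0$. Then there are $y\in A$ and $\rho_j\to0$ such that every blow-up $u_0$ of $u$ at $y$ along a subsequence of $(\rho_j)$ satisfies $\cH^s(\Sigma_{\eps/2}(u_0))>0$.
\end{lemma}

\begin{proof}
We first find $y\in A$ and $\rho_j\to0$ with
\begin{equation}\label{eq:density}
\cH^s_\infty\bigl(A\cap\overline B_{\rho_j}(y)\bigr)>\tfrac12\rho_j^s .
\end{equation}
If there were none, then by separability $A$ would be a countable union of bounded sets $D$ such that $\cH^s_\infty(A\cap\overline B_\rho(y))\le\frac12\rho^s$ for all $y\in D$ and $\rho\le\diam D$. Every $U\subset D$ would satisfy $\cH^s_\infty(U)\le\frac12(\diam U)^s$. Summing over covers of $D$ by its subsets gives $\cH^s_\infty(D)\le\frac12\cH^s_\infty(D)$. So each $D$ would be null, and so would $A$.

Now view $A_j:=A\cap\overline B_{\rho_j}(y)$ in the metric $d/\rho_j$. By \eqref{eq:scale} it lies in $\Sigma_\eps(u/\rho_j)\cap\overline B_1(y)$, and by \eqref{eq:density} its content exceeds $\frac12$. If a blow-up along a subsequence had $\cH^s(\Sigma_{\eps/2}(u_0))=0$, this would contradict Lemma~\ref{lem:cover}.
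\end{proof}

\section{Dimension Reduction}\label{sec:reduction}

\subsection{Weiss Formula at a Vertex}

The following is Weiss's comparison argument \cite{Wei99}, which was carried out on cones in \cite[Appendix A]{CZZ22}. We include the computation.

\begin{lemma}\label{lem:weiss}
Let $u$ be an entire minimizer on a cone $C(Y)$ that vanishes at the vertex. Then every locally uniform limit $u_0$ of the functions $\rho^{-1}u(\rho t,z)$, along a sequence $\rho\to0$, is $1$-homogeneous.
\end{lemma}

\begin{proof}
Put $w:=u/t$ and $\dot w:=t\,\partial_tw$, so that $w$ is bounded and $\partial_tu=w+\dot w$. Integrals over $Y$ are taken with respect to $\mm$ at fixed $t$. With $B_t$ centered at the vertex, set
\[
I(t):=E_Q(u;B_t),\qquad e(t):=\int_Y|\nabla_Yw|^2+Q^21_{w>0},\qquad W(t):=t^{-n}I(t)-\int_Yw^2 .
\]
Since $u$ is Lipschitz, $W$ is bounded and locally Lipschitz on $(0,\infty)$. By \eqref{eq:polar},
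\[
t^{1-n}I'(t)=e(t)+\int_Y(w+\dot w)^2\qquad\text{for a.e. }t.
\]
For fixed $t$, the function $h(\tau,z):=\tau\,w(t,z)$ is Lipschitz and equals $u$ on the sphere $\{\tau=t\}$. It is therefore a competitor in $B_t$, and \eqref{eq:polar} gives
\[
nt^{-n}I(t)\le nt^{-n}E_Q(h;B_t)=e(t)+\int_Yw^2 .
\]
Combining the last two displays, for a.e.\ $t$ we get
\[
tW'(t)=t^{1-n}I'(t)-nt^{-n}I(t)-2\int_Yw\dot w\;\ge\;\int_Y\bigl[(w+\dot w)^2-w^2-2w\dot w\bigr]=\int_Y\dot w^2 .
\]
Hence $\int_0^1\int_Y\dot w^2\,\frac{\mathrm dt}{t}<\infty$. For $0<t_1<t_2$, Cauchy--Schwarz yields
\[
\int_Y|w(\rho t_2,\cdot)-w(\rho t_1,\cdot)|^2\le\log\frac{t_2}{t_1}\int_{\rho t_1}^{\rho t_2}\!\!\int_Y\dot w^2\,\frac{\mathrm dt}{t}\longrightarrow0\qquad\text{as }\rho\to0 .
\]
Along the given sequence, $w(\rho t,\cdot)\to u_0(t,\cdot)/t$ uniformly on $Y$. Since $u_0$ is continuous and $\mm$ has full support, $u_0(t,z)/t$ does not depend on $t$.
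\end{proof}

We apply this on a cone $X=\R^m\times C(Z)$, whose spine we identify with $\R^m$. For $b$ in the spine, the map $(a,q)\mapsto(b+\rho a,\rho q)$ is an isometry from $(X,d)$ onto $(X,d/\rho)$ that sends the vertex to $b$. Suppose that $u$ is an entire minimizer on $X$ that vanishes at $b$. By Arzel\`a--Ascoli, every sequence $\rho_j\to0$ then has a subsequence along which
\begin{equation}\label{eq:spine}
u_{b,\rho}(a,q):=\rho^{-1}u(b+\rho a,\rho q)
\end{equation}
converges locally uniformly on $X$ itself. The limit is a blow-up of $u$ at $b$. It is $1$-homogeneous, by Lemma~\ref{lem:weiss} applied to the translate $u_{b,1}$.

\subsection{Strata of Entire Minimizers}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Call an entire minimizer $u$ \emph{large} if $\cH^s(\Sigma_\eps(u))>0$ for some $\eps>0$. Suppose that a large one exists.

\noindent\textit{1. Choice of the space.}
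By Lemma~\ref{lem:density}, some cone carries a large minimizer. Among such cones choose $X=\R^m\times C(Z)$ with $m$ maximal; note that $m\le n$. For every entire minimizer $u$ on $X$ and every $\eps>0$,
\begin{equation}\label{eq:offspine}
\cH^s\bigl(\Sigma_\eps(u)\setminus\R^m\bigr)=0 .
\end{equation}
Indeed, otherwise Lemma~\ref{lem:density} gives a large blow-up at a point off the spine. By Lemma~\ref{lem:split} it is defined on a cone $\R^{m+1}\times C(Z')$, against the maximality of $m$.

\noindent\textit{2. Choice of the function.}
By \eqref{eq:offspine}, a large minimizer on $X$ has $\cH^s(\Sigma_\eps\cap\R^m)>0$ for some $\eps$. Apply Lemma~\ref{lem:density} to this set and take the blow-up in the form \eqref{eq:spine}. We obtain a large $1$-homogeneous minimizer on $X$.

Now choose a large $1$-homogeneous minimizer $u$ on $X$ and a linear subspace $V\subset\R^m$ along which $u$ is translation invariant, with $\dim V$ maximal among all such pairs. We claim that for every $\eps>0$,
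\begin{equation}\label{eq:offV}
\cH^s\bigl(\Sigma_\eps(u)\cap(\R^m\setminus V)\bigr)=0 .
\end{equation}
Otherwise Lemma~\ref{lem:density} gives a point $b\in\R^m\setminus V$ and a large blow-up $u_0=\lim u_{b,\rho_j}$ on $X$. It is $1$-homogeneous and $V$-invariant. Fix $\tau\in\R$ and put $\lambda:=1+\rho\tau$, which is positive for small $\rho$. By the homogeneity of $u$,
\[
u_{b,\rho}(a+\tau b,q)=\rho^{-1}u(\lambda b+\rho a,\rho q)=\lambda\,u_{b,\rho}(a/\lambda,q/\lambda).
\]
Letting $\rho=\rho_j\to0$ gives $u_0(a+\tau b,q)=u_0(a,q)$. Thus $u_0$ is invariant along $V+\R b$, against the maximality of $\dim V$.

\noindent\textit{3. Conclusion.}
Since $u$ is large, \eqref{eq:offspine} and \eqref{eq:offV} give $\cH^s(\Sigma_\eps(u)\cap V)>0$ for some $\eps$. As $s>k$, this forces $\dim V\ge k+1$. Pick $b\in\Sigma_\eps(u)\cap V$ and a subspace $V'\subset V$ of dimension $k+1$. Then $X$ is the product of $V'\cong\R^{k+1}$ with the cone $(V')^\perp\times C(Z)$. In Definition~\ref{def:sym}, take $F$ to be the translation by $b$ and take $\tilde u=u$. Since $u\circ F=u$, the ball $B_1(b)$ is $(k+1,\eps)$-symmetric. This contradicts $b\in\Sigma_\eps(u)$.
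\end{proof}

\section{Volume Estimates}\label{sec:volume}

In this section $s:=k+\eta$. The constants $\delta$ and $C$ depend only on $n,\rv,L,\Lambda,\alpha,\eta,\eps$. Since $k$ takes finitely many values, they can be chosen independently of $k$.

\subsection{Uniform Covering}

\begin{proposition}\label{prop:uniform}
There is $\delta\in(0,1)$ with the following property. Let $X$, $u$ and $x$ be as in Theorem~\ref{thm:main}, and let $\rho\le\delta$ and $0<r\le\delta\rho$. Then every set $D\subset\Sigma_{\eps,r}(u)\cap B_2(x)$ with $\diam D\le\rho$ is a finite union of sets $D_i$ for which there are numbers $\rho_i$ with
\[
\diam D_i\le\rho_i,\qquad \rho_i\ge r,\qquad\sum_i\rho_i^s\le\tfrac12\rho^s .
\]
\end{proposition}

\begin{proof}
Suppose not. Then there are counterexamples $(X_j,u_j,x_j,D^j,\rho^{(j)},r_j)$ with $\rho^{(j)}\to0$ and $r_j/\rho^{(j)}\to0$. Pick $y_j\in D^j$. We have $u_j(y_j)=0$ and $B_2(y_j)\subset B_4(x_j)\subset B_6(y_j)$, so Bishop--Gromov gives $\cH^n(B_1(y_j))\ge c(n)\rv$. By Corollary~\ref{cor:blowup}, the rescalings by $\rho^{(j)}$ centered at $y_j$ subconverge to an entire minimizer $u$. By Theorem~\ref{thm:null}, $\cH^s(\Sigma_{\eps/2}(u))=0$.

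In the rescaled metric, \eqref{eq:scale} gives
\[
D^j\subset\Sigma_{\eps,\,r_j/\rho^{(j)}}\bigl(u_j/\rho^{(j)}\bigr)\cap\overline B_1(y_j).
\]
So Lemma~\ref{lem:cover} applies. In the original metric, it writes $D^j$, for large $j$, as a union of $N$ sets of diameters at most $\rho_i:=t_i\rho^{(j)}$, where $\sum t_i^s<\frac12$. The $t_i$ are positive and independent of $j$, so $\rho_i\ge r_j$ for large $j$. Hence $D^j$ is not a counterexample.
\end{proof}

\subsection{Proof of Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $r\in(0,1)$ and put $A:=\Sigma_{\eps,r}(u)\cap B_2(x)$.

\noindent\textit{1. Covering number.} We show that
\begin{equation}\label{eq:count}
N_r(A)\le Cr^{-s}.
\end{equation}
For $r>\delta$ this follows from \eqref{eq:doubling}. For $r\le\delta$, consider
\[
M:=\sup\bigl\{(r/\rho)^sN_r(D)\;:\;r\le\rho\le\delta,\ D\subset A,\ \diam D\le\rho\bigr\}.
\]
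It is finite, because $M\le N_r(A)$. Take $D$ and $\rho$ as in the supremum. If $r>\delta\rho$, then $N_r(D)\le C(n)\delta^{-n}$ by \eqref{eq:doubling}. If $r\le\delta\rho$, decompose $D$ by Proposition~\ref{prop:uniform}. Each pair $(D_i,\rho_i)$ is again admissible in the supremum, since $r\le\rho_i\le\rho$. Therefore
\[
N_r(D)\le\sum_iN_r(D_i)\le M\sum_i(\rho_i/r)^s\le\tfrac12M(\rho/r)^s .
\]
Thus $M\le\max\{C(n)\delta^{-n},M/2\}$, and so $M\le C(n)\delta^{-n}$. By \eqref{eq:doubling}, $A$ is a union of at most $C(n)\delta^{-n}$ sets of diameter at most $\delta$. Each of them has $N_r\le M(\delta/r)^s$, which proves \eqref{eq:count}.

\noindent\textit{2. The three estimates.}
By \eqref{eq:incl}, $\cS^k_\eps\cap B_1(x)\subset A$ for every $r$. So \eqref{eq:count} bounds the Minkowski dimension of this set by $k+\eta$, and letting $\eta\to0$ gives \eqref{eq:dim}.

By \eqref{eq:incl} again, each point of $T_r(\cS^k_{\eps,r})\cap B_1(x)$ lies within distance $r$ of $A$. This set is therefore covered by $N_r(A)$ sets of diameter at most $3r$. By \eqref{eq:doubling} and \eqref{eq:count}, it is covered by at most $Cr^{-k-\eta}$ balls $B_r(z)$ with $z\in B_1(x)$. Each has volume at most $C(n)r^n$. Together with $\cS^k_\eps\subset\cS^k_{\eps,r}$, this gives \eqref{eq:vol}.

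Finally, for each such ball apply Theorem~\ref{thm:EL} to $\psi:=\min\{1,(2-d(z,\cdot)/r)^+\}$, which has compact support in $B_3(x)$. As in \cite{BW26}, this gives
\[
\Lambda^{-1}\cH^{n-1}\bigl(\partial\{u>0\}\cap B_r(z)\bigr)\le\int|\nabla u||\nabla\psi|\dd\cH^n\le\frac Lr\,\cH^n(B_{2r}(z))\le C(n)Lr^{n-1}.
\]
Summing over the balls proves \eqref{eq:area}.
\end{proof}

\begingroup
\small
\setlength{\parskip}{0pt}
\endgroup

\end{document}
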